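\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CFt}{\chi^t_{CF}}
\newcommand{\hCFt}{\widehat{\chi}^{\,t}_{CF}}

\title{Conflict-Free Colouring of Subsets and the VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-subset conflict-free colouring of a hypergraph colours the $t$-element sets of vertices so that each hyperedge with more than $t$ vertices contains one whose colour is not repeated in that hyperedge. Jartoux, Keller, Smorodinsky and Yuditsky introduced these colourings and found economical ones for several sparse or planar families. We show that for fixed $t\ge2$ the number of colours is governed, in every hypergraph, by the VC-dimension.

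(i) Every hypergraph with $n$ vertices and VC-dimension $d\geq 1$ can be coloured with $d\cdot n^{o(1)}$ colours, and one of its induced sub-hypergraphs needs at least $\lfloor d/t\rfloor$. In particular, $m^{o(1)}$ colours suffice for any hypergraph with $m$ hyperedges, and $n^{o(1)}$ colours suffice for semialgebraic ranges in any fixed dimension. All three upper bounds fail for $t=1$.

(ii) If $d\le t$, then $O(\log^2 n)$ colours suffice.

(iii) For $d=t+1$, as many as $\Omega(\log^2 n/\log\log n)$ colours may be necessary.
\end{abstract}

\section{Introduction}

Let $H=(V,\E)$ be a finite hypergraph. A colouring of $V$ is \emph{conflict-free} if in each nonempty hyperedge some colour occurs exactly once. Such colourings come from frequency assignment \cite{ELRS} and have been studied mainly for hypergraphs defined by geometric ranges. Jartoux, Keller, Smorodinsky and Yuditsky proposed to colour sets of vertices instead.

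\begin{definition}[\cite{JKSY}]
A \emph{$t$-subset-CF-colouring} of $H$ is a colouring of $\binom Vt$ such that, for each $h\in\E$ with $|h|>t$, some colour occurs exactly once in $\binom ht$. The least possible number of colours is denoted by $\CFt(H)$.
\end{definition}

For fixed $t$ and $n=|V|$, they proved that $\CFt(H)=O(\log n)$ when the Delaunay graphs of $H$ are hereditarily sparse, as happens for discs. They extended this, for $t=2$, to unions of two hyperedges. For points and axis-parallel rectangles in the plane they obtained $O(\log^2n)$ for all $t\ge2$. Their examples show that pairs can be far easier to colour than vertices: unions of two intervals need $n$ colours for $t=1$ and only $O(\log n)$ for $t=2$.

This raises the question of which hypergraphs become easy to colour when one passes from vertices to subsets. We answer it up to a subpolynomial factor. All logarithms are in base $2$.

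\subsection{Arbitrary hypergraphs}

For $U\subseteq V$ let $H[U]=(U,\{h\cap U: h\in\E\})$. The set $U$ is \emph{shattered} if all its subsets are hyperedges of $H[U]$, and the \emph{VC-dimension} of $H$ is the largest size of a shattered set.

Adding the same $t$ new vertices to all hyperedges brings $\CFt$ down to at most $2$. As with discrepancy, the parameter that reflects the structure of $H$ is therefore the hereditary one,
\[
\hCFt(H)=\max_{U\subseteq V}\CFt(H[U])\ \ge\ \CFt(H).
\]
Our main result says that it equals the VC-dimension up to a factor $n^{o(1)}$.

\begin{theorem}\label{thm:main}
Let $t\ge2$ and let $n$ be large enough in terms of $t$. Every hypergraph $H$ with $n$ vertices and VC-dimension $d\ge1$ satisfies
\[
\lfloor d/t\rfloor\ \le\ \hCFt(H)\ \le\ d\cdot n^{\eta_t(n)},
\qquad\text{where}\quad
\eta_t(n)=\begin{cases}
2^{-\frac12\sqrt{\log\log n}} & \text{if } t\in\{2,3\},\\[2pt]
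(\log n)^{-1/(3\log\log\log n)} & \text{if } t\ge4.
\end{cases}
\]
\end{theorem}

Here $d$ may grow with $n$ at any rate. Nothing similar holds for $t=1$, since the complete graph has VC-dimension at most $2$ and needs $n$ colours. The same example shows that $m$ hyperedges can force about $\sqrt{2m}$ vertex colours, which is the worst case \cite{PT}. For subsets the picture is different.

\begin{corollary}\label{cor:main}
Fix $t\ge2$.
\begin{enumerate}
\item[(a)] Every hypergraph $H$ with $m$ hyperedges satisfies $\CFt(H)\le m^{o(1)}$.
\item[(b)] In a class of hypergraphs closed under induced sub-hypergraphs, the maximum of $\CFt$ over the $n$-vertex members is at most $n^{o(1)}$ if the VC-dimension is bounded in the class, and is $\Theta(n)$ otherwise.
\end{enumerate}
\end{corollary}

\subsection{Hyperedges of bounded size}

Large hyperedges can be handled by a random colouring, and the difficulty in Theorem~\ref{thm:main} lies in the small ones. Let $u_t(n,s)$ be the value of $\CFt$ on the hypergraph of \emph{all} sets of at most $s$ out of $n$ vertices.

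For $t=2$ this is a problem in generalised Ramsey theory. According to Yip \cite{Yip}, edge-colourings of $K_n$ with a uniquely coloured edge in each $K_s$ were introduced by Radoi\v{c}i\'c. Conlon conjectured that $n^{o(1)}$ colours suffice for each fixed $s$, and verified this for $s\le7$; the conjecture is also posed in \cite{Yip}. Subpolynomial bounds are known for two weaker requirements. One is that each $K_s$ sees at least $s-1$ colours \cite{Mubayi,CFLS}. The other is that each $K_s$ has a colour class of odd size; see \cite{Yip,LYY} for small cases and the recent preprint \cite{odd} for all $s$.

We need a bound for all $t$ that remains useful as $s$ grows with $n$.

\begin{theorem}\label{thm:small}
Let $s\ge t\ge2$ and $n\ge4$. Then
\[
\log u_t(n,s)=O\bigl(t^5\,r\,(\log n)^{1-1/(r+2)}\log\log n\bigr),
\]
with an absolute implied constant, in each of the following cases:
\begin{enumerate}
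\item[(a)] $r=\lfloor t\log s\rfloor$;
\item[(b)] $t\ge4$ and $r=2\lceil\log\log s\rceil+2$.
\end{enumerate}
\end{theorem}

The colouring is explicit. With $t=2$ and fixed $s$ it gives the bound conjectured by Conlon. From $t=4$ on, the exponent depends only doubly logarithmically on $s$.

The logarithmic bound of \cite{JKSY} for sparse hypergraphs uses a colouring in which the \emph{largest} colour of each hyperedge is unique. No colouring of that kind can prove Theorem~\ref{thm:main} or Theorem~\ref{thm:small}; see Remark~\ref{rem:um}.

\subsection{Hypergraphs of small VC-dimension}

Once $t$ reaches the VC-dimension, the bound proved in \cite{JKSY} for rectangles holds with no geometric assumption.

\begin{theorem}\label{thm:polylog}
If $H$ has $n\ge2$ vertices and VC-dimension $d$, where $1\le d\le t$, then $\CFt(H)=O(2^t\,t\,d\log^2n)$.
\end{theorem}

Intervals have VC-dimension $2$ and need $\Omega(\log n)$ colours \cite{JKSY}. For $2\le d\le t$ this leaves a gap of one logarithmic factor, which we do not close. As soon as $d$ exceeds $t$, a logarithmic bound is impossible.

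\begin{theorem}\label{thm:lower}
For each fixed $t\ge2$ and all large $n$, there is a hypergraph $H$ with $n$ vertices and VC-dimension at most $t+1$ such that $\CFt(H)=\Omega(\log^2n/\log\log n)$.
\end{theorem}

Moreover, VC-dimension $t+1$ is already as hard as the problem of Theorem~\ref{thm:small} for every fixed $s$; see Remark~\ref{rem:universal}. We do not claim that the functions $\eta_t$ are optimal.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}. Section~\ref{sec:vc} contains the upper bound of Theorem~\ref{thm:main}, the proof of Theorem~\ref{thm:polylog} and the geometric consequences. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n=|V|\geq 2$ and $N=\lceil\log n\rceil$. A colouring of $\binom Vt$ \emph{resolves} a set $A\subseteq V$ if some colour occurs exactly once in $\binom At$. A set that is resolved by $\varphi$ is also resolved by any product colouring $(\varphi,\psi)$.

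We use Pajor's form of the Sauer--Shelah lemma.

\begin{lemma}[\cite{Pajor}]\label{lem:pajor}
A family of $m$ subsets of $V$ shatters at least $m$ sets. In particular, if its VC-dimension is at most $d$, then $m\le(n+1)^d$.
\end{lemma}

\subsection{Random colourings}

The next two lemmas adapt the random colouring by which Pach and Tardos \cite{PT} treat large hyperedges. Call a random colouring of a finite set \emph{$p$-bounded} if the elements are coloured one at a time, in a fixed order, and whatever the earlier choices were, no colour has probability more than $p$.

\begin{lemma}\label{lem:balls}
In a $p$-bounded random colouring, a given set of $w\ge1$ elements has no uniquely coloured element with probability at most $(4wp)^{w/2}$.
\end{lemma}

\begin{proof}
We may assume $wp\le1$. If no colour is unique in the set, then at least $w/2$ of its elements repeat the colour of an earlier element of the set. Each element does so with conditional probability at most $wp$. A union bound over the choices of $\lceil w/2\rceil$ elements gives $2^w(wp)^{w/2}$.
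\end{proof}

Suppose that $H$ has $m\ge1$ hyperedges, and put $\Lambda=\lceil4\log(4m)\rceil$. A hyperedge $h$ is \emph{large} if $\binom{|h|}t\ge4\Lambda$.

\begin{lemma}\label{lem:large}
There is a map $\ell\colon\binom Vt\to\{0,\dots,tN\}$ with the following property. If $\psi$ is a $\frac1{128\Lambda}$-bounded random colouring of $\binom Vt$, then with probability at least $3/4$ the product $(\ell,\psi)$ resolves all large hyperedges.
\end{lemma}

\begin{proof}
Choose the values of $\ell$ independently, taking $i$ with probability $2^{-i}$ for $1\le i\le tN$, and $0$ otherwise. For a large $h$, choose $i\in\{1,\dots,tN\}$ with $2\Lambda\le2^{-i}\binom{|h|}t<4\Lambda$, and let $Y_h=\{T\in\binom ht:\ell(T)=i\}$. By the Chernoff bounds, $\Lambda\le|Y_h|\le8\Lambda$ fails with probability at most $2e^{-\Lambda/4}\le1/(2m)$. Fix $\ell$ so that it holds for all large $h$.

By Lemma~\ref{lem:balls}, the probability that $\psi$ has no unique colour in $Y_h$ is at most $4^{-|Y_h|/2}\le2^{-\Lambda}\le1/(4m)$. A member of $Y_h$ that is uniquely coloured in $Y_h$ by $\psi$ is uniquely coloured in $\binom ht$ by $(\ell,\psi)$.
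\end{proof}

\subsection{Sets in which all colours are even}

Our lower bounds use an argument of Chevalley--Warning type, which Alon \cite{Alon} applied to cliques in graphs.

\begin{lemma}\label{lem:even}
Consider a colouring of $\binom Wt$, a set of $k$ colours, and a set $R\subseteq W$ with $|R|<t$. Among the sets $A$ with $R\subseteq A\subseteq W$, at least a $2^{-tk}$ fraction have each of these $k$ colours occurring an even number of times in $\binom At$.
\end{lemma}

\begin{proof}
Encode $A$ by the indicator vector $z\in\mathbb F_2^{W\setminus R}$. The number of $t$-subsets of $A$ with the $i$-th colour is, modulo $2$, a polynomial $P_i(z)$ of degree at most $t$, and $P_i(0)=0$. So $Q=\prod_i(1+P_i)$ has degree at most $tk$ and $Q(0)=1$. By the minimum distance of Reed--Muller codes, a polynomial of degree at most $D$ over $\mathbb F_2$ that is nonzero at some point is nonzero on at least a $2^{-D}$ fraction of all points.
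\end{proof}

\section{Colouring subsets with respect to all small hyperedges}\label{sec:small}

This section proves Theorem~\ref{thm:small}. We use many short fingerprints of the vertices, indexed by sets of coordinates. A $t$-subset selects a few of them and records their values on its vertices. If a selected fingerprint distinguishes these vertices from the rest of a hyperedge, the colour is unique. If it does not, some pair of vertices collides. Any given pair collides under very few fingerprints, so it can list them all and select one whose index contains all their indices. Thus each failure leads to a pair that selects a better fingerprint.

Recording the first coordinate in which two strings differ is a classical device, used also in \cite{Mubayi,CFLS}. The idea of exploiting the few positions in which two codewords agree appears in the work of Conlon, Fox, Lee and Sudakov on the grid Ramsey problem \cite{grid}.

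\subsection{The colouring}

Let $r$ be as in the theorem. If $N^{1/(r+2)}<2$, give all $t$-subsets distinct colours. This is within the claimed bound, as $\log(n^t)\le2tN^{1-1/(r+2)}$. Otherwise put
\[
a=\lfloor N^{1/(r+2)}/2\rfloor,\qquad b=2a,\qquad\text{so that}\quad \tfrac12N^{1/(r+2)}\le b\le N^{1/(r+2)}.
\]
Identify the vertices with distinct strings in $\{0,1\}^N$ and order them linearly. For a pair $e=\{x,y\}$ of distinct vertices, let $\delta(e)$ be the first coordinate in which $x$ and $y$ differ.

\paragraph*{Fingerprints and lists}
Let $\I$ be the family of subsets of $\{1,\dots,N\}$ of size at most $2b^r$. Let $q$ be the least power of $2$ with $q\ge\max\{|\I|,2^{N/a}\}$. Choose distinct elements $\alpha_I\in\mathbb F_q$ for $I\in\I$. Since $q^a\ge n$, we can also assign to the vertices $x$ distinct polynomials $P_x\in\mathbb F_q[X]$ of degree less than $a$. For $I\in\I$, the \emph{$I$-fingerprint} of $x$ is
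\[
F_I(x)=\bigl(x|_I,\ P_x(\alpha_I)\bigr),
\]
where $x|_I$ is the restriction of the string $x$ to the coordinates in $I$. The \emph{list} of a pair $e=\{x,y\}$ is
\[
B(e)=\{I\in\I: F_I(x)=F_I(y)\}.
\]
The polynomial $P_x-P_y$ is nonzero, so $|B(e)|\le a-1$. No member of $B(e)$ contains $\delta(e)$. Define
\begin{equation}\label{eq:keys}
I_0(e)=\{\delta(e)\},\qquad
I_{j+1}(e)=\{\delta(e)\}\cup\bigcup\{I\in B(e):|I|\le2b^j\}\quad(0\le j<r).
\end{equation}
We have $|I_j(e)|\le b^j$ for all $j\le r$, because $1+(a-1)\cdot2b^j\le b^{j+1}$.

\paragraph*{The colour of a $t$-subset}
Let $T=\{x_1<\dots<x_t\}$. The \emph{keys} of $T$ are the empty set and the sets $I_j(e)\cup I_j(e')$, where $0\le j\le r$ and $e,e'\in\binom T2$ may be equal. All keys belong to $\I$. The colour of $T$ consists of the following data:
\begin{enumerate}
\item[(A)] for all $i<i'$, the values $\delta(\{x_i,x_{i'}\})$ and $B(\{x_i,x_{i'}\})$;
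\item[(B)] for each key $I$ of $T$, the sequence $F_I(x_1),\dots,F_I(x_t)$.
\end{enumerate}

There are at most $t^4(r+1)$ keys. Also $\log|\I|\le2b^r\log(N+1)$ and $\log q\le1+\log|\I|+N/a$. Hence the logarithm of the number of colours is at most
\[
t^2\bigl(\log N+a\log(|\I|+1)\bigr)+t^5(r+1)\bigl(2b^r+\log q\bigr)
=O\bigl(t^5r\,(b^{r+1}\log N+N/b)\bigr).
\]
By the choice of $b$, this is the bound in Theorem~\ref{thm:small}.

It remains to show that each set $A$ with $t\le|A|\le s$ is resolved. Fix such a set. Call $x\in A$ \emph{$I$-isolated} if no other vertex of $A$ has the same $I$-fingerprint. The keys of a $t$-subset are determined by (A), and so (B) gives the following.

\begin{observation}\label{obs:isolated}
Let $T=\{x_1<\dots<x_t\}$ and $T'=\{x'_1<\dots<x'_t\}$ be subsets of $A$ with the same colour. If $x_i$ is $I$-isolated for some key $I$ of $T$, then $x'_i=x_i$.
\end{observation}

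\subsection{Correctness for all $t\ge2$}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
For $I\in\I$, the \emph{$I$-cells} are the classes into which $x\mapsto x|_I$ partitions $A$. A pair $e\subseteq A$ with $I\in B(e)$ lies inside one $I$-cell. Call an $I$-cell \emph{clean} if it contains no such pair. All vertices of a clean cell are $I$-isolated.

We construct sets $S_0\subseteq S_1\subseteq\cdots$ with $|S_j|\le b^j$, and families $\M_j$ of \emph{marked} $S_j$-cells. The family $\M_j$ will consist of exactly $t$ cells, or of all cells if there are fewer than $t$. It will satisfy
\[
\Phi_j:=s^{\,t-|\M_j|}\prod_{C\in\M_j}|C|\ \le\ s^t2^{-j}.
\]
Start with $S_0=\emptyset$ and $\M_0=\{A\}$, and stop as soon as all marked cells are clean.

Suppose that $C\in\M_j$ is not clean. Then $\Phi_j\ge|C|\ge2$, so $j+1\le\lfloor t\log s\rfloor=r$. Among the pairs $e\subseteq C$ with $S_j\in B(e)$, choose one for which $\delta(e)$ is largest, and put $S_{j+1}=I_{j+1}(e)$. By \eqref{eq:keys}, this set contains $S_j\cup\{\delta(e)\}$. So the $S_{j+1}$-cells refine the $S_j$-cells, and the two vertices of $e$ lie in different $S_{j+1}$-cells inside $C$. Write $e=\{x,y\}$, where the new cell of $x$ has size at most $|C|/2$.

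To obtain $\M_{j+1}$, replace $C$ by the new cell of $x$, and replace every other marked cell by one new cell contained in it. Then mark further cells until $t$ cells, or all cells, are marked. Every cell has size at most $s$, so $\Phi_{j+1}\le\Phi_j/2$.

The process therefore stops at some $j\le r$. At that moment the marked cells contain at least $t$ vertices, all of them $S_j$-isolated. If $j=0$, then all vertices of $A$ are $\emptyset$-isolated, and by Observation~\ref{obs:isolated} all $t$-subsets of $A$ have distinct colours.

If $j\ge1$, let $C$ and $e=\{x,y\}$ be the cell and the pair of the last step. The cell of $x$ is marked, so $x$ is $S_j$-isolated. Form $T$ by adding to $e$ another $t-2$ vertices from the marked cells. Then $S_j=I_j(e)$ is a key of $T$.

Let $T'\subseteq A$ have the same colour as $T$. By Observation~\ref{obs:isolated}, $T'$ agrees with $T$ in every position except possibly that of $y$, where it has a vertex $z$. By (A),
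\[
\delta(\{x,z\})=\delta(e)\qquad\text{and}\qquad B(\{x,z\})=B(e)\ni S_{j-1}.
\]
Thus $x$, $y$ and $z$ have the same $S_{j-1}$-fingerprint. Suppose that $z\ne y$. Then $\{y,z\}$ is a pair in $C$ with $S_{j-1}$ in its list. The binary strings $y$ and $z$ both agree with $x$ before coordinate $\delta(e)$, and both differ from $x$ at that coordinate. Hence $\delta(\{y,z\})>\delta(e)$, contrary to the choice of $e$. So $T'=T$, and $A$ is resolved.
\end{proof}

\subsection{Fewer steps for $t\ge4$}

When $t\ge4$, any two pairs fit into one $t$-subset, and the number of pairs accounted for can double at each step. The proof combines two standard facts about domination in digraphs: passing to powers enlarges the sets that are dominated (as in \cite{AHLNVW}), and tournaments have dominating sets of logarithmic size \cite{Erdos}.

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
Let $g=\lceil\log\log s\rceil+1$ and $k=2^g$, so that $r=2g$. Let $P=\binom A2$. Then $|P|<s^2\le2^k$.

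Suppose that for some $e,e'\in P$ and $j\le r$, the fingerprint indexed by $I_j(e)\cup I_j(e')$ is injective on $A$. Since $t\ge4$, some $t$-subset of $A$ contains $e\cup e'$, and by Observation~\ref{obs:isolated} its colour is unique. We assume that there are no such $e,e',j$ and derive a contradiction.

Under this assumption, for all $e,e'\in P$ and $j<r$ there is $f\in P$ with $I_j(e)\cup I_j(e')\in B(f)$. This union has size at most $2b^j$, so by \eqref{eq:keys} it is contained in $I_{j+1}(f)\setminus\{\delta(f)\}$. More generally, if $h\ge1$ and $j+h\le r$, then for any $e_1,\dots,e_{2^h}\in P$ there is $f\in P$ with
\begin{equation}\label{eq:double}
I_j(e_1)\cup\dots\cup I_j(e_{2^h})\ \subseteq\ I_{j+h}(f)\setminus\{\delta(f)\}.
\end{equation}
This follows by induction on $h$: treat the two halves of the sequence separately, and apply the case $h=1$ to the two resulting pairs.

Say that $f$ \emph{covers} $e$ if $\delta(e)\in I_g(f)$. Applying \eqref{eq:double} with $h=g$, first for $j=0$ and then for $j=g$, gives two statements, in both of which repetitions are allowed:
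\begin{enumerate}
\item[(i)] for any $e_1,\dots,e_k\in P$, some $f\in P$ covers all of them;
\item[(ii)] for any $f_1,\dots,f_k\in P$, some $e\in P$ is covered by none of them.
\end{enumerate}

For every nonempty $Q\subseteq P$, some $e\in P$ is covered by at most half of the members of $Q$. Otherwise, $k$ independent uniformly random members of $Q$ would leave, in expectation, at most $|P|2^{-k}<1$ pairs uncovered, contradicting (ii).

Now start with $Q_0=P$. For $i=1,\dots,k$, choose $e_i$ covered by at most half of $Q_{i-1}$, and let $Q_i$ consist of the members of $Q_{i-1}$ that cover $e_i$. By (i), each $Q_i$ is nonempty. But $|Q_k|\le|P|2^{-k}<1$, a contradiction.
\end{proof}

\section{Upper bounds in terms of the VC-dimension}\label{sec:vc}

\subsection{Arbitrary VC-dimension}

\begin{lemma}\label{lem:combine}
Let $s\ge t\ge2$. If $H$ has $m\ge1$ hyperedges, then
\[
\CFt(H)=O\bigl(t\log n\cdot\log(4m)\cdot n^{4t^t/s^{t-1}}\cdot u_t(n,s)\bigr).
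\]
\end{lemma}

\begin{proof}
Let $\varphi$ resolve all sets of size between $t$ and $s$, using $u_t(n,s)$ colours. Let $\ell$ be given by Lemma~\ref{lem:large}. Put $\theta=4t^t/s^{t-1}$, and let $\psi$ colour the $t$-subsets independently and uniformly with $K=\lceil128\Lambda n^\theta\rceil$ colours. With probability at least $3/4$, the product $(\ell,\psi)$ resolves all large hyperedges.

Let $h$ be a hyperedge that is not large and has more than $s$ vertices, and put $w=\binom{|h|}t$. Then $4w/K\le n^{-\theta}$ and $w\ge(|h|/t)^t\ge|h|s^{t-1}/t^t$. By Lemma~\ref{lem:balls}, $\psi$ fails to resolve $h$ with probability at most $n^{-\theta w/2}\le n^{-2|h|}$. There are at most $n^i$ hyperedges of size $i$, so these probabilities add up to at most $\sum_{i\ge3}n^{-i}\le1/4$.

For some outcome, then, $(\varphi,\ell,\psi)$ is a $t$-subset-CF-colouring. It has at most $u_t(n,s)(tN+1)K$ colours.
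\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Each $H[U]$ can be viewed as a hypergraph on $V$ of VC-dimension at most $d$. It therefore suffices to bound $\CFt(H)$ when $H$ has VC-dimension at most $d$. By Lemma~\ref{lem:pajor}, $\log(4m)=O(d\log n)$. With constants depending on $t$, Lemma~\ref{lem:combine} gives
\begin{equation}\label{eq:total}
\log\bigl(\CFt(H)/d\bigr)\le\log u_t(n,s)+O(N/s^{t-1}+\log N).
\end{equation}

For $t\in\{2,3\}$, put $\lambda=\sqrt{\log N}$ and $s=\lceil2^{0.6\lambda/(t-1)}\rceil$. In Theorem~\ref{thm:small}(a) we have $r+2\le1.2\lambda+O(1)$. So $N^{1/(r+2)}\ge2^{0.8\lambda}$ for large $n$, and $\log u_t(n,s)=O(\lambda^3N2^{-0.8\lambda})$. The right-hand side of \eqref{eq:total} is thus $O(N2^{-0.6\lambda})$.

For $t\ge4$, put $s=N$. In Theorem~\ref{thm:small}(b) we have $r+2\le2\log\log N+6$, and $r\log N=N^{o(1/\log\log N)}$. The right-hand side of \eqref{eq:total} is thus at most $N^{1-1/((2+o(1))\log\log N)}$.

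In both cases the bound is below $\eta_t(n)\log n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(a)]
Pick $t$ vertices from each hyperedge of size more than $t$, and let $U$ be the set of picked vertices. Then $|U|\le tm$, and $H[U]$ has VC-dimension at most $\log m$. After adding isolated vertices to reach $tm$ vertices, Theorem~\ref{thm:main} gives a $t$-subset-CF-colouring of $H[U]$ with $m^{o(1)}$ colours. Give one further colour to all $t$-subsets not contained in $U$. A hyperedge $h$ of size more than $t$ has $|h\cap U|\ge t$, and a $t$-subset that is uniquely coloured in $h\cap U$ is uniquely coloured in $h$.
\end{proof}

\subsection{VC-dimension at most $t$}

Here Theorem~\ref{thm:small} is not needed, because the small hyperedges can be given almost distinct representatives. The underlying bound on a family in terms of its shadow is in the spirit of Frankl and Pach \cite{FP}. Smorodinsky \cite{Smo} recently combined such a bound with Hall's theorem to obtain polychromatic colourings of tuples.

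\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Let $\E'$ be the family of hyperedges that have at least $t$ vertices and are not large. For $\mathcal F\subseteq\E'$ let $\partial\mathcal F=\bigcup_{h\in\mathcal F}\binom ht$. A set shattered by $\mathcal F$ has at most $d\le t$ elements and lies in a member of $\mathcal F$. It therefore lies in a member of $\partial\mathcal F$. By Lemma~\ref{lem:pajor},
\[
|\mathcal F|\le2^t|\partial\mathcal F|.
\]
Apply Hall's theorem with $2^t$ copies of each $t$-subset. It assigns to each $h\in\E'$ a representative $T_h\in\binom ht$, so that no $t$-subset represents more than $2^t$ hyperedges.

Let $G$ be the graph on $\binom Vt$ in which, for each $h\in\E'$, the set $T_h$ is joined to all other members of $\binom ht$. Directing these edges away from $T_h$ gives out-degrees less than $2^t\cdot4\Lambda$. So every subgraph of $G$ has average degree less than $2^{t+3}\Lambda$. Hence the vertices of $G$ can be ordered so that each has fewer than $2^{t+3}\Lambda$ earlier neighbours.

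Take $K=(2^{t+3}+128)\Lambda$ colours. In this order, give each $t$-subset a uniformly random colour among those not used on its earlier neighbours. The resulting colouring $\psi$ is always proper on $G$, so it resolves every member of $\E'$. It is also $\frac1{128\Lambda}$-bounded. By Lemma~\ref{lem:large}, for some outcome $(\ell,\psi)$ resolves all large hyperedges as well. This colouring has at most $(tN+1)K$ colours, and $\Lambda=O(d\log n)$.
\end{proof}

\subsection{Geometric applications}

In $\mathbb R^k$, halfspaces and balls have VC-dimension $k+1$, and axis-parallel boxes have VC-dimension $2k$. Semialgebraic sets of bounded description complexity have bounded VC-dimension. Bounded VC-dimension is also preserved under duality and under taking unions of boundedly many hyperedges; see \cite[Chapter~10]{Mat}.

\begin{corollary}
Fix $k$ and $t\ge2$, and consider $n$ points in $\mathbb R^k$.
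\begin{enumerate}
\item[(a)] With respect to semialgebraic ranges of bounded description complexity, $\CFt\le n^{o(1)}$.
\item[(b)] With respect to halfspaces or balls, $\CFt=O(\log^2n)$ if $t\ge k+1$. With respect to axis-parallel boxes, the same holds if $t\ge2k$.
\end{enumerate}
\end{corollary}

By comparison, vertex colouring can require $n$ colours already for halfspaces in $\mathbb R^4$; see \cite{JKSY}.

\section{Lower bounds}\label{sec:lower}

\subsection{Shattered sets}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We may assume $d\ge t$. Let $W$ be a shattered set of size $d$, and consider a $t$-subset-CF-colouring of $H[W]$ with $k$ colours. Fix $R\subseteq W$ of size $t-1$. There are $2^{d-t+1}$ sets between $R$ and $W$.

Suppose that $tk<d-t+1$. Then Lemma~\ref{lem:even} yields a set $A\supsetneq R$ in which every colour occurs an even number of times. A set of size $t$ cannot have this property, so $A$ is an unresolved hyperedge of size more than $t$. This contradiction gives $k\ge\lceil(d-t+1)/t\rceil=\lfloor d/t\rfloor$.
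\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(b)]
The bounded case follows from Theorem~\ref{thm:main}. In the unbounded case the class contains, for every $n$, the hypergraph of all subsets of an $n$-set, which needs at least $\lfloor n/t\rfloor$ colours. On the other hand, $tn$ colours always suffice: number the vertices from $1$ to $n$ and colour each $t$-subset by its sum, as in \cite{JKSY}.
\end{proof}

\begin{remark}\label{rem:um}
Suppose that the colours are ordered, and that the largest colour is unique in every set of size between $t$ and $2t$. Then it is unique in all larger sets too, because two $t$-subsets that tie for the maximum also do so in their union. Such a colouring therefore has at least $\lfloor n/t\rfloor$ colours, whereas $u_t(n,2t)\le n^{o(1)}$.
\end{remark}

\subsection{VC-dimension $t+1$}

Say that a set \emph{defeats} a colouring of $t$-subsets if it has more than $t$ vertices and is not resolved. We first find a random set that defeats any given colouring with noticeable probability. As in the lower bound of Glebov, Szab\'o and Tardos for vertex colourings \cite{GST}, it mixes many densities.

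\begin{lemma}\label{lem:random}
Fix $t\ge2$. Let $W$ be a set of large size $\nu$, and put $L=\log\nu$ and $k=\lfloor L^2/(80t\log L)\rfloor$. There is a distribution on the subsets of $W$ such that every colouring of $\binom Wt$ with at most $k$ colours is defeated with probability at least $1/\nu$.
\end{lemma}

\begin{proof}
Let $W_p$ contain each element of $W$ independently with probability $p$. Put
\[
\omega=2\lceil L^3\rceil,\qquad J=\Bigl\lfloor\frac{L}{12\log\omega}\Bigr\rfloor\ge\frac{L}{40\log L},\qquad p_j=\nu^{-1/2}\omega^{3j}\le\nu^{-1/4}\quad(1\le j\le J).
\]
Our distribution is that of $W_{p_j}$ for a uniformly random $j$.

Fix a colouring. For each colour $c$ in use, let $f_c(p)$ be the probability that $W_p$ contains a $t$-subset of colour $c$. This function increases continuously from $0$ to $1$. Define the threshold $\tau_c$ by $f_c(\tau_c)=1/2$. The union of $i$ independent copies of $W_p$ is distributed as $W_{p'}$ for some $p'\le ip$. As in \cite{BT}, this gives
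\begin{equation}\label{eq:bt}
1-f_c(ip)\le(1-f_c(p))^i\qquad\text{whenever } ip\le1.
\end{equation}

The intervals $(p_j/\omega,\,2p_j\omega)$ are disjoint. So for some $p=p_j$, the interval contains the thresholds of at most $k/J\le L/(2t)$ colours. Call these colours \emph{critical}. Call $c$ \emph{rare} if $\tau_c\ge2p\omega$, and \emph{common} if $\tau_c\le p/\omega$. Generate $A=W_p$ as a uniformly random subset of $W'=W_{2p}$.

For a rare colour, \eqref{eq:bt} gives $1/2\le(1-f_c(2p))^\omega$, so $f_c(2p)\le1/\omega$. Hence no rare colour occurs in $W'$ with probability at least $1-k/\omega\ge1/2$. Given $W'$, Lemma~\ref{lem:even} with $R=\emptyset$ shows that, with probability at least $2^{-L/2}=\nu^{-1/2}$, every critical colour occurs an even number of times in $A$.

For a common colour, \eqref{eq:bt} gives $1-f_c(p/2)\le(1-f_c(p/\omega))^{\omega/2}\le2^{-\omega/2}$. If $c$ occurs at most once in $A$, then it is absent from a uniformly random subset of $A$ with probability at least $1/2$. That subset is distributed as $W_{p/2}$. So $c$ occurs at most once in $A$ with probability at most $2^{1-\omega/2}$.

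Finally, $|A|\le t$ has probability at most $e^{-\sqrt\nu/8}$ by the Chernoff bound. Altogether, $A$ defeats the colouring with probability at least
\[
\tfrac12\nu^{-1/2}-k\,2^{1-\omega/2}-e^{-\sqrt\nu/8}\ \ge\ \tfrac14\nu^{-1/2}.
\]
The right index $j$ is drawn with probability $1/J$, and $\nu^{-1/2}/(4J)\ge1/\nu$.
\end{proof}

Next we scatter copies of such a random set over a much larger vertex set, which keeps the VC-dimension low.

\begin{lemma}\label{lem:scatter}
Fix $t\ge2$, put $\varepsilon=1/(t+4)^2$, and let $n$ be large. Let $|W|\le n^\varepsilon$ and $k\le n^t$. Suppose that a random subset of $W$ defeats every colouring of $\binom Wt$ with at most $k$ colours with probability at least $n^{-\varepsilon}$. Then some hypergraph $H$ with $n$ vertices and VC-dimension at most $t+1$ has $\CFt(H)>k$.
\end{lemma}

\begin{proof}
Let $|V|=n$, and draw $m=\lceil n^{t+2\varepsilon}\rceil$ hyperedges independently. Each is the image of the random subset of $W$ under an independent, uniformly random injection $W\to V$.

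A fixed $k$-colouring of $\binom Vt$ pulls back along any injection to a colouring of $\binom Wt$. So each hyperedge defeats it with probability at least $n^{-\varepsilon}$. The probability that some $k$-colouring is defeated by no hyperedge is therefore at most $k^{n^t}\exp(-n^{t+\varepsilon})=o(1)$.

A given set of $i$ vertices lies in a given hyperedge with probability at most $(|W|/n)^i\le n^{-(1-\varepsilon)i}$. If a set $D$ of size $t+2$ is shattered, then there are $t+3$ different hyperedges containing, respectively, $D$ and its $t+2$ subsets of size $t+1$. The probability that this happens for some $D$ is at most
\[
n^{t+2}\cdot m\,n^{-(1-\varepsilon)(t+2)}\cdot\bigl(m\,n^{-(1-\varepsilon)(t+1)}\bigr)^{t+2}
=O\bigl(n^{-2+\varepsilon(t^2+6t+10)}\bigr)=o(1).
\]
So some outcome has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:random} with $\nu=\lfloor n^\varepsilon\rfloor$, and then Lemma~\ref{lem:scatter}.
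\end{proof}

\begin{remark}\label{rem:universal}
Fix $s>t$ and let $|W|=\nu=\lfloor n^{\varepsilon/s}\rfloor$. Choose uniformly one of the at most $\nu^s$ nonempty subsets of $W$ of size at most $s$. This set defeats any colouring with fewer than $u_t(\nu,s)$ colours with probability at least $n^{-\varepsilon}$. By Lemma~\ref{lem:scatter}, for large $n$ some hypergraph with $n$ vertices and VC-dimension at most $t+1$ has $\CFt\ge u_t(\nu,s)$. Thus any subpolynomial bound for VC-dimension $t+1$ already implies $u_t(n,s)\le n^{o(1)}$ for every fixed $s$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon. Graph-codes. \emph{European J. Combin.} 116, 2024.

\bibitem{AHLNVW} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu. Large supports are required for well-supported Nash equilibria. In \emph{APPROX/RANDOM}, 2015.

\bibitem{BT} B. Bollob\'as and A. Thomason. Threshold functions. \emph{Combinatorica} 7, 1987.

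\bibitem{CFLS} D. Conlon, J. Fox, C. Lee and B. Sudakov. The Erd\H{o}s--Gy\'arf\'as problem on generalized Ramsey numbers. \emph{Proc. London Math. Soc.} 110, 2015.

\bibitem{grid} D. Conlon, J. Fox, C. Lee and B. Sudakov. On the grid Ramsey problem and related questions. \emph{Int. Math. Res. Not.}, 2015.

\bibitem{Erdos} P. Erd\H{o}s. On a problem in graph theory. \emph{Math. Gazette} 47, 1963.

\bibitem{ELRS} G. Even, Z. Lotker, D. Ron and S. Smorodinsky. Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks. \emph{SIAM J. Comput.} 33, 2003.

\bibitem{FP} P. Frankl and J. Pach. On disjointly representable sets. \emph{Combinatorica} 4, 1984.

\bibitem{GST} R. Glebov, T. Szab\'o and G. Tardos. Conflict-free colouring of graphs. \emph{Combin. Probab. Comput.} 23, 2014.

\bibitem{JKSY} B. Jartoux, C. Keller, S. Smorodinsky and Y. Yuditsky. Conflict-free colouring of subsets. arXiv:2207.01041, 2022.

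\bibitem{LYY} L. Li, G. Yan and Z. Ye. A variant of the Erd\H{o}s--Gy\'arf\'as problem for $K_9$ and $K_{12}$. arXiv:2611.30718, 2026.

\bibitem{Mat} J. Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Mubayi} D. Mubayi. Edge-coloring cliques with three colors on all 4-cliques. \emph{Combinatorica} 18, 1998.

\bibitem{PT} J. Pach and G. Tardos. Conflict-free colourings of graphs and hypergraphs. \emph{Combin. Probab. Comput.} 18, 2009.

\bibitem{Pajor} A. Pajor. \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, 1985.

\bibitem{Smo} S. Smorodinsky. Improved bounds on polychromatic colorings of $t$-tuples. arXiv:2611.37720, 2026.

\bibitem{Yip} F. Yip. A variant of the Erd\H{o}s--Gy\'arf\'as problem for $K_8$. arXiv:2409.16778, 2024.

\bibitem{odd} \emph{A subpolynomial bound for the odd-Ramsey numbers of cliques}. Preprint, arXiv:2612.11800, 2026.

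\end{thebibliography}

\end{document}
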